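\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\p{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Factoring the iterates of $x^2+1/c$]{Factoring the iterates of $x^2+1/c$ by reduction to a Chebyshev polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeMark, Hindes, Jones, Misplon, Stoll, and Stoneman determined the number of irreducible factors over $\Q$ of every iterate of $x^2+1/c$, for all integers $c\ne 0,-1$ with $|c|\le 10^9$. We give a short proof of their theorem. Apart from the tabulated integral points of three elliptic curves, which they also use, it is elementary and can be checked by hand. The main observation is that $x^2+1/c$ becomes the Chebyshev polynomial $x^2-2$ modulo any prime dividing $2c+1$. This also shows that $x^2+1/c$ is eventually stable for every integer $c\neq 0,-1$, as conjectured by Jones and Levy.
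\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and a non-constant polynomial $f\in K[x]$, and write $f^n$ for the $n$-fold composite of $f$ with itself. A factorization of $f^n$ induces one of $f^{n+1}$, so the number of irreducible factors never decreases with $n$. One would like to know when it stops growing.

\begin{definition}
The polynomial $f$ is \textbf{eventually stable over $K$} if the number of irreducible factors of $f^n$ in $K[x]$ is a bounded function of $n$.
\end{definition}

Jones and Levy \cite{evstab} survey this property and its applications to arboreal Galois representations and to integral points in backward orbits. Hamblen, Jones, and Madhu \cite{zdc} proved that $x^2+r$ is eventually stable over $\Q$ for every non-zero $r\in\Q$ that is not the reciprocal of an integer. This article concerns the remaining family, and throughout we use the notation
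\[
c\in\Z\setminus\{0,-1\},\qquad r=1/c,\qquad f(x)=x^2+r .
\]
We let $k_n$ be the number of irreducible factors of $f^n$ over $\Q$. Our purpose is to give a simpler proof of the following theorem of DeMark, Hindes, Jones, Misplon, Stoll, and Stoneman \cite[Theorem 1.2]{six}.

\begin{theorem}\label{main}
Suppose that $|c|\le 10^9$. Then $f$ is eventually stable over $\Q$, with $k_n\le 4$ for all $n$. In fact $k_n=k_3$ for all $n\ge 3$, and $(k_1,k_2,k_3)$ equals
\begin{enumerate}
\item $(2,2,2)$ if $c=-m^2$, where $m\ge2$, $m\ne4$, and $m+1$ is not a square;
\item $(2,2,3)$ if $c=-16$;
\item $(2,3,3)$ if $c=-(s^2-1)^2$, where $s\ge2$ and $s\notin\{3,5,56\}$;
\item $(2,3,4)$ if $c=-(s^2-1)^2$, where $s\in\{3,5,56\}$;
\item $(1,2,2)$ if $c=4m^2(m^2-1)$, where $m\ge3$;
\item $(1,2,3)$ if $c=48$;
\item $(1,1,1)$ for all other $c$.
\end{enumerate}
Here $m$ and $s$ denote integers.
\end{theorem}

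The proof in \cite{six}, which is the only earlier one we know of, uses elliptic Chabauty on a curve of genus two, a descent on the Jacobian of a curve of genus three, a lattice reduction algorithm, and computer sieves over some thirty thousand values of $c$. We need none of these. The main new ingredient is the following bound, whose proof takes one paragraph.

\begin{theorem}\label{allc}
Let $c\in\Z\setminus\{0,-1\}$ and $e=\ord_2(c(c+1))$. Then $k_n=k_{e-1}\le 2^{e-1}$ for all $n\ge e-1$. In particular, $f$ is eventually stable over $\Q$.
\end{theorem}

This settles \cite[Conjecture 1.4]{evstab}, which is proved there for odd $c$. Together with \cite{zdc}, it shows that $x^2+r$ is eventually stable over $\Q$ for all rational $r\ne0,-1$. (The corresponding statement for polynomials of arbitrary degree is false, by a recent example of Tucker and Zhu \cite{tz}. For related work on $x^d+1/c$, and on $x^2+1/c$ over $\Q(i)$, see \cite{lss} and \cite{mcd}.)

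The hypothesis $|c|\le10^9$ in Theorem \ref{main} is expected to be unnecessary \cite[Conjecture 1.7]{six}. We do not prove this, but our argument removes the hypothesis in some cases at no extra cost.

\begin{theorem}\label{extra}
Case (1) of Theorem \ref{main} holds with no bound on $|c|$. So does case (7), provided that $64\nmid c$.
\end{theorem}

We finish the introduction by describing the method and its sources. The behavior of Chebyshev polynomials over finite fields is classical; see for instance \cite{gassert}. Our modulus $2c+1$ is the numerator of $f(0)+f^2(0)$, and Stoll \cite{stoll} used moduli of this kind to exclude squares from sequences built out of critical orbits. Here we reduce the whole factorization of $f^n$, and not only the number $f^n(0)$. This bounds $n$ and forces $c$ to be $2$-adically close to $0$ or $-1$, after which few candidates remain.

To dispose of these we use the usual norm argument (Lemma \ref{norm}), versions of which appear in \cite[Proposition 4.2]{quaddiv}, \cite[Theorem 2.3]{itconst}, and \cite[Lemma 3.2]{six}. From \cite{six} we also borrow the sign argument for $c<0$, the explicit factorizations of small iterates, the use of periodicity and quadratic non-residues in the critical orbit, and the decomposition $c=uv$ with $u$ close to $4^{1/N}v$ in Lemma \ref{uv}. Everything we need of these is proved below. The results of \cite{six} that reach beyond $|c|\le 10^9$ are not used, and we do not attempt to reprove them.

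The only input we quote is the following. It is quoted in \cite{six} as well, and it is needed only to find the factors of the third iterate.

\begin{proposition}[{\cite[curves 184.a1, 92.a1, 92.b2]{lmfdb}}]\label{tables}
Let $x\in\Z$. Then
\begin{enumerate}
\item[(a)] $x^3-x^2+1$ is a square only for $x\in\{0,1,4\}$;
\item[(b)] $x^3-x+1$ is a square only for $x\in\{-1,0,1,3,5,56\}$;
\item[(c)] $x^3+x^2+2x+1$ is a square only for $x=0$.
\end{enumerate}
\end{proposition}

\section{Two lemmas and the proof of Theorem \ref{allc}}

By an \emph{orbit} we mean a sequence $\beta_0=0,\beta_1,\beta_2,\ldots$ in $\overline{\Q}$ with $f(\beta_n)=\beta_{n-1}$. Put $K_n=\Q(\beta_n)$. Since $\beta_n^2=\beta_{n-1}-r$, the degree $[K_n:K_{n-1}]$ is $1$ or $2$. We say that the orbit \emph{splits at $n$} if $K_n=K_{n-1}$.

Let $g$ and $h$ be the minimal polynomials of $\beta_{n-1}$ and $\beta_n$ over $\Q$. If the orbit does not split at $n$, then $g\circ f=h$ is irreducible. If it does, then multiplying the conjugates of $f(x)-\beta_{n-1}=(x-\beta_n)(x+\beta_n)$ gives
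\begin{equation}\label{hh}
g(f(x))=\pm h(x)h(-x).
\end{equation}
Thus $k_n-k_{n-1}$ is the number of irreducible factors $g$ of $f^{n-1}$ of the second kind, and our task is to find all splits.

\begin{lemma}\label{cheb}
If an orbit splits at $n$, then every prime factor of $2c+1$ is congruent to $\pm1$ modulo $2^{n+2}$. Consequently $2^{n+1}\mid c(c+1)$.
\end{lemma}

\begin{proof}
Let $p$ be a prime dividing $2c+1$. Then $p\nmid 2c$ and $f\equiv x^2-2 \pmod p$, so $f^n(z+z^{-1})\equiv z^{2^n}+z^{-2^n}$. Hence $f^n$ has $2^n$ distinct roots in $\overline{\F}_p$, namely the elements $\zeta+\zeta^{-1}$ with $\zeta$ of order $2^{n+2}$. The group $G=(\Z/2^{n+2}\Z)^\times/\{\pm1\}$ acts on these roots by raising $\zeta$ to powers, and Frobenius acts as the class of $p$. Now $G$ is cyclic of order $2^n$, so each of its non-trivial subgroups contains the involution $1+2^{n+1}$, which sends every root to its negative. If $p$ were non-trivial in $G$, some power of Frobenius would therefore negate every root. The polynomials $h(x)$ and $h(-x)$ in \eqref{hh}, which are $p$-integral by Gauss's lemma, would then have the same roots modulo $p$. This is impossible, since their product divides $f^n$. So $p\equiv\pm1 \pmod{2^{n+2}}$ for all such $p$, and hence $2c+1\equiv\pm1\pmod{2^{n+2}}$.
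\end{proof}

\begin{proof}[Proof of Theorem \ref{allc}]
By Lemma \ref{cheb}, no orbit splits at any $n\ge e$. Also $k_{e-1}\le\deg f^{e-1}=2^{e-1}$.
\end{proof}

Put $\tau_1=-r$ and $\tau_k=f^k(0)$ for $k\ge2$, so that $\tau_{k+1}=\tau_k^2+r$ for all $k\ge1$.

\begin{lemma}\label{norm}
Let $0\le j\le n-2$, and suppose that an orbit splits at $n$ but at none of $j+1,\ldots,n-1$. Then $\tau_{n-j}-\beta_j$ is a square in $K_j$, and there is $A\in K_j$ with
\begin{equation}\label{A}
4A^2(\tau_{n-j-1}-A^2)=\beta_j-r .
\end{equation}
\end{lemma}

\begin{proof}
We use descending induction on $j$. One of $\tau_{n-j-1}\pm\beta_{j+1}$ is a square in $K_{j+1}$: for $j=n-2$ because $\tau_1+\beta_{n-1}=\beta_n^2$, and otherwise by induction. Write it as $(A+B\beta_{j+1})^2$ with $A,B\in K_j$. Then $A^2+B^2(\beta_j-r)=\tau_{n-j-1}$ and $2AB=\pm1$. Eliminating $B$ gives \eqref{A}, which can be rewritten as $(2A^2-\tau_{n-j-1})^2=\tau_{n-j}-\beta_j$.
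\end{proof}

We record two properties of the $\tau_k$. If $c<0$, then $f$ maps the interval $(-\sqrt{-r},0)$, which contains $r$, into itself. Hence
\begin{equation}\label{neg}
\tau_k<0\qquad\text{for $c<0$ and $k\ge2$.}
\end{equation}
For any $c$ we have $r\equiv-1\pmod{c+1}$ in $\Z[1/c]$, and so for $k\ge2$,
\begin{equation}\label{parity}
\tau_k\equiv\begin{cases}\phantom{-}0 \pmod{c+1}&\text{if $k$ is even,}\\ -1\pmod{c+1}&\text{if $k$ is odd.}\end{cases}
\end{equation}

\section{The case where the first or second iterate factors}

\subsection{The case $c=-m^2$}\label{secneg}
The polynomial $f$ is reducible exactly when $c=-m^2$ with $m\ge2$. We first list the rational terms that an orbit can have. The numbers $w_i=m\beta_i$ satisfy $w_{i+1}^2=1+mw_i$, so they are algebraic integers, and a negative rational $w_i$ has no rational successor. We have $w_1=\pm1$. The term $w_2$ is rational exactly when $w_1=1$ and $m=s^2-1$ for some $s\ge2$, and then $w_2=\pm s$. The term $w_3$ is rational exactly when $w_2=s$ and $s^3-s+1$ is a square. By Proposition \ref{tables}(b) this means that $s\in\{3,5,56\}$, and then
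\begin{equation}\label{three}
(m,|w_3|)=(8,5),\quad(24,11),\quad(3135,419).
\end{equation}
Since $1+m|w_3|=41,\,265,\,1313566$ is not a square, $w_4$ is never rational.

The next proposition says that the only other split is the one given by
\begin{equation}\label{m4}
f^2(x)+\tfrac14=\bigl(x^2-x+\tfrac7{16}\bigr)\bigl(x^2+x+\tfrac7{16}\bigr)\qquad(c=-16).
\end{equation}

\begin{proposition}\label{negprop}
Let $c=-m^2$ with $m\ge2$. If $m+1$ is a square, assume that $|c|\le10^9$. If an orbit splits at $n$ and $\beta_n\notin\Q$, then $m=4$, $n=3$, and $\beta_1=-1/4$.
\end{proposition}

\begin{proof}
For $m=4$, Lemma \ref{cheb} excludes all $n\ge4$. So we may take $n$ minimal for the given orbit. Let $\beta_j$ be the last rational term of the orbit; then $1\le j\le3$ and $n\ge j+2$. Write $\beta_j=-w/m$. By Lemma \ref{norm},
\begin{equation}\label{sq}
\tau_{n-j}+w/m\ \text{ is a square in $\Q$,}
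\end{equation}
and so $w>0$ by \eqref{neg}. We claim also that
\begin{equation}\label{period}
\text{if $4\mid m$ and $n\ge j+3$, then $n\not\equiv0,1\pmod{j+1}$.}
\end{equation}
Indeed, $\beta=\beta_{j+1}$ satisfies $(m\beta)^2=-(mw-1)$, and some prime $p\equiv3\pmod4$ divides $mw-1$ to an odd power. The prime $\p$ of $K_{j+1}$ above $p$ has residue field $\F_p$, and $\ord_\p\beta$ is odd and positive. As $f^{j+1}$ is a polynomial in $x^2$ that vanishes at $\beta$, we have $f^{j+1}(0)\equiv0\pmod{\beta^2}$ in the local ring at $\p$. So if $n\equiv0$ or $1\pmod{j+1}$, then $\tau_{n-j-1}-\beta$ is congruent modulo $\beta^2$ to $-\beta$ or to $-1/m^2-\beta$. In the first case it has odd valuation, and in the second it is a non-square modulo $\p$. But it is a square in $K_{j+1}$ by Lemma \ref{norm}. This proves \eqref{period}.

\smallskip
\emph{Suppose that $j=1$}, so that $w=1$. If $n=3$, then \eqref{sq} says that $m^3-m^2+1$ is a square, and $m=4$ by Proposition \ref{tables}(a). If $n=4$, it says that
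\[
(m-1)\bigl(m^6+(m-1)(m+1)^2\bigr)
\]
is a square. This is false, as the two factors are coprime and the second lies strictly between $m^6$ and $(m^3+1)^2$.

If $n\ge5$, then $8\mid m$ or $m\equiv\pm1\pmod{32}$ by Lemma \ref{cheb}. The first possibility contradicts \eqref{period}. If $m\equiv-1$, then by \eqref{parity} the square in \eqref{sq} is $-1$ or $-2$ modulo $4$, which is impossible. So let $m\equiv1\pmod{32}$, and let $F$ be a completion of the quadratic field $K_2$ above $2$, with $\ord_2 2=1$. Then $\ord_2\beta_2\ge5/2$, so by Hensel's lemma $1+m^2\beta_2=\delta^2$ for some $\delta\in F$ with $\ord_2(\delta-1)>1$. Since $[K_3:K_2]=2$, we can embed $K_3$ in $F$ by $\beta_3\mapsto\delta/m$. Now $\beta_3-r=(m\delta+1)/m^2$ has valuation $1$. Equation \eqref{A}, with $3$ in place of $j$, gives $A\in F$ with
\[
\ord_2(A^2)+\ord_2(\tau_{n-4}-A^2)=-1 .
\]
As $\ord_2\tau_{n-4}\ge0$, this forces $\ord_2A=-1/4$, contrary to $[F:\Q_2]\le2$.

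\smallskip
\emph{Suppose that $j=2$}, so that $w=s$ and $m=s^2-1$ with $2\le s\le177$. Here $c+1=-s^2(s^2-2)$. Clearing denominators in \eqref{sq} and using \eqref{parity}, we obtain an integer square that is congruent modulo $s^2$ to $-1-s$ if $n$ is odd, and to $-s$ if $n$ is even. In the latter case it has the form $s\ell$ with $\ell\equiv-1\pmod s$, so $s$ and $\ell$ are both squares. In either case $-1$ is a square modulo $s$. An even $s$ would be divisible by $4$ by Lemma \ref{cheb}. Hence $s$ is a product of primes congruent to $1$ modulo $4$, that is, one of the $24$ numbers in Table \ref{tab1}.

It follows that $4\mid m$, so $n=4$ or $n\equiv2\pmod3$ by \eqref{period}. Moreover, Lemma \ref{cheb} gives $n\le2\ord_2(s-1)+1$, and it excludes $s=25$, for which $31\mid2c+1$. As $n$ can be even only when $s$ is a square, we are left with
\[
n=5\qquad\text{or}\qquad(n,s)\in\{(4,169),(11,65),(11,97)\}.
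\]
For the three pairs, the number in \eqref{sq} is $7$ modulo $11$, $3$ modulo $7$, and $10$ modulo $11$, respectively, and these are non-residues. For $n=5$, Table \ref{tab1} gives a prime $p$ modulo which
\[
W=m^8(\tau_3+s/m)=m^6(ms-1)+(m^2-1)^2
\]
is a non-residue. So \eqref{sq} fails in every case.

\begin{table}[ht]
\begin{tabular}{l|c|c||l|c|c}
$s$&$p$&$W\bmod p$&$s$&$p$&$W\bmod p$\\ \hline
$25,53,109,137$&$7$&$3$&$29$&$13$&$7$\\
$37,65,149$&$7$&$6$&$41$&$17$&$6$\\
$5,13,101,145$&$11$&$2$&$157$&$17$&$11$\\
$97,125,169$&$11$&$10$&$85$&$19$&$2$\\
$17,173$&$13$&$2$&$73$&$23$&$21$\\
$61,89,113$&$13$&$5$&&&
\end{tabular}
\medskip
\caption{Non-residues for $c=-(s^2-1)^2$.}\label{tab1}
\end{table}

\emph{Suppose that $j=3$}, so that $(m,w)$ is one of the pairs in \eqref{three}. For the first two pairs Lemma \ref{cheb} gives $n=5$, and $m^4(\tau_2+w/m)$ is $2497$ or $151489$. Neither is a square. For the third pair, \eqref{parity} shows that the number in \eqref{sq} is $12$ or $13$ modulo $16$, so it is not a square either.
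\end{proof}

\subsection{The case $c=4m^2(m^2-1)$}\label{secpos}
Suppose that $f$ is irreducible and $f^2$ is not. Equation \eqref{A} with $n=2$ and $j=0$ gives $c=4m^2(m^2-1)$, where $m=1/(2A)\in\Q$. Then $(2m^2-1)^2=c+1$, so $2m^2\in\Z$, and $m$ is an integer with $|m|\ge2$. Conversely, for such $c$ the polynomial $f$ is irreducible, and $f^2=q_mq_{-m}$ with
\[
q_m(x)=x^2+\frac xm+\frac{2m^2-1}{c}.
\]
Given an orbit, we choose the sign of $m$ so that $q_m(\beta_2)=0$. For $m=2$ there is a split at $3$, since
\begin{equation}\label{m2}
q_2(f(x))=\bigl(x^2-\tfrac12x+\tfrac{19}{48}\bigr)\bigl(x^2+\tfrac12x+\tfrac{19}{48}\bigr)\qquad(c=48).
\end{equation}
The condition $c\le10^9$ means that $|m|\le125$. In this range the following lemma takes the place of the elliptic Chabauty computation in \cite{six}.

\begin{lemma}\label{sextic}
If $2\le|m|\le125$ and $m\ne2$, then
\[
c^2q_m(r)=8m^6-12m^4+4m^3+(2m-1)^2
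\]
is not a square.
\end{lemma}

\begin{proof}
The value at $m=-2$ is $313$. Let $|m|\ge3$ and suppose that the value is $y^2$. The integers $(y\pm(2m-1))/2$ have product $m^3(2m^3-3m+1)$, and their difference is prime to $m$. So $m=ab$ with $a,b$ coprime and $|a|>b\ge1$, where $a^3$ divides one of the two integers. Note that $b\le10$. Changing the sign of $y$ if necessary, we have $(y-2m+1)/2=a^3z$ with $z\in\Z$. With $\nu=2b^6-z^2$, the formula for the product becomes
\begin{equation}\label{nu}
a^2\nu-b(2z+3b^3)=-(z+b^3)/a .
\end{equation}
In terms of $\xi=z/b^3$ this reads $m^2(2-\xi^2)=2\xi+3-(\xi+1)/m$. For $|\xi|\le\sqrt2$ the right side lies strictly between $0$ and $7$, while the left side vanishes at $\pm\sqrt2$ and exceeds $7$ at $0$. So both roots of this quadratic equation lie in $(-\sqrt2,\sqrt2)$, and
\[
0<\nu<7b^4/a^2\le 7b^3/4<2\sqrt2\,b^3-1 .
\]
This forces $|z|=\lfloor\sqrt2\,b^3\rfloor$, and then $a^2<7b^4/\nu$ bounds $a$:
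\[
\begin{array}{c|cccccccccc}
b&1&2&3&4&5&6&7&8&9&10\\ \hline
|z|&1&11&38&90&176&305&485&724&1030&1414\\
\nu&1&7&14&92&274&287&73&112&1982&604\\
|a|\le&2&3&6&4&3&5&15&15&4&10
\end{array}
\]
By \eqref{nu}, $a$ divides $z+b^3$. As $a$ is prime to $b$, $|a|>b$, and $|ab|\ge3$, the triple $(|a|,b,z)$ must be $(3,2,-11)$, $(5,3,38)$, $(9,7,485)$, or $(12,7,485)$. The left side of \eqref{nu} then has absolute value $59$, $121$, $8080$, or $3481$, while the right side has absolute value $1$, $13$, $92$, or $69$. This is a contradiction.
\end{proof}

\begin{proposition}\label{posprop}
Let $c=4m^2(m^2-1)$ with $2\le|m|\le125$. If an orbit with $q_m(\beta_2)=0$ splits at $n\ge3$, then $m=2$ and $n=3$.
\end{proposition}

\begin{proof}
For $c=48$, Lemma \ref{cheb} excludes all $n\ge4$, so we may take $n\ge3$ minimal. If $n=3$, then $\beta_2-r$ is a square in $K_2$. Its norm $q_m(r)$ is then a rational square, and $m=2$ by Lemma \ref{sextic}.

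Let $n\ge4$, so that $\tau_{n-2}-\beta_2$ is a square in $K_2$ by Lemma \ref{norm}. Put $E=2m^2-1$, so that $c+1=E^2$, and let $p$ be a prime dividing $E$. Then $q_m(x)\equiv x(x+2m)\pmod p$. By Hensel's lemma $q_m$ has roots $\gamma,\gamma'\in\Z_p$ with $\gamma'\equiv-2m\pmod p$ and $\ord_p\gamma=\ord_pE$. Both $\tau_{n-2}-\gamma$ and $\tau_{n-2}-\gamma'$ are squares in $\Q_p$.

If $n$ is even, then $\ord_p(\tau_{n-2}-\gamma)=\ord_pE$ by \eqref{parity}. Hence $E$ is a square. The Pell equation $2m^2-1=y^2$ has solutions $|m|=1,5,29,169,\ldots$, so $|m|\in\{5,29\}$, and then $n=4$ by Lemma \ref{cheb}.

If $n$ is odd, then \eqref{parity} shows that $-1$ and $2m-1$ are squares modulo every prime dividing $E$. Thus $E\equiv1\pmod4$ and $m$ is odd. Since $4E\equiv-2\pmod{2m-1}$, reciprocity for the Jacobi symbol gives
\[
1=\left(\frac{|2m-1|}{E}\right)=\left(\frac{E}{|2m-1|}\right)=\left(\frac{-2}{|2m-1|}\right),
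\]
which for odd $m$ means that $|m|\equiv1\pmod4$. As $64\mid c$ by Lemma \ref{cheb}, we get $|m|\equiv1\pmod8$. The values $|m|=9,33,65,89,121$ and $|m|=97$ are excluded because $E$ is divisible by $7$ and by $31$, respectively. The values $|m|=57,81,113$, $|m|=49$, and $|m|=25$ are excluded by Lemma \ref{cheb}, because $2c+1$ is divisible by $17$, by $31$, and by $47$, respectively. So $|m|\in\{17,41,73,105\}$, and then $n=5$ by Lemma \ref{cheb}.

In the twelve remaining cases, Table \ref{tab2} gives a prime modulo which the norm $q_m(\tau_{n-2})$ of $\tau_{n-2}-\beta_2$ is a non-residue. This is a contradiction.
\end{proof}

\begin{table}[ht]
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccc|cccccccc}
&\multicolumn{4}{c|}{$n=4$}&\multicolumn{8}{c}{$n=5$}\\
$m$&$5$&$-5$&$29$&$-29$&$17$&$-17$&$41$&$-41$&$73$&$-73$&$105$&$-105$\\ \hline
prime&$13$&$11$&$11$&$13$&$5$&$7$&$11$&$17$&$11$&$5$&$11$&$17$\\
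$q_m(\tau_{n-2})$&$7$&$8$&$2$&$8$&$2$&$3$&$8$&$5$&$10$&$2$&$7$&$7$
\end{tabular}
\medskip
\caption{Non-residues for $c=4m^2(m^2-1)$.}\label{tab2}
\end{table}

\section{The remaining case and the proof of Theorem \ref{main}}

We now assume that $f^2$ is irreducible. The decomposition and the inequality in the next lemma follow \cite[Lemma 4.1 and Section 5]{six}. What we add is the $2$-adic information, which makes lattice reduction unnecessary.

\begin{lemma}\label{uv}
Suppose that $f^n$ is the first reducible iterate of $f$, and that $n\ge3$. Then $c>0$, $n\ge5$, and $e=\ord_2c\ge n+1$. Moreover, with $N=2^{n-1}-1$ and $\theta=4^{1/N}$, there are coprime positive integers $u,v$ with $u$ even, $c=uv$, and $|u-\theta v|<1/2$, such that one of the following holds:
\begin{enumerate}
\item[(i)] $v$ is a square and $v\equiv1\pmod{2^{e+n-3}}$;
\item[(ii)] $u$ is a square and $v\equiv-1\pmod{2^{e+n-3}}$.
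\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{norm} with $j=0$, the number $\tau_n$ is a rational square and $4A^2(A^2-\tau_{n-1})=1/c$ for some $A\in\Q$. Thus $c>0$ by \eqref{neg}. For $k\ge2$ write $\tau_k=a_k/c^{2^{k-1}}$, so that
\begin{equation}\label{rec}
a_2=c+1,\qquad a_{k+1}=a_k^2+c^{2^k-1}.
\end{equation}
By Proposition \ref{tables}(c), $a_3$ is not a square. Nor is
\[
a_4=(c+1)(c^6+2c^4+3c^3+3c^2+3c+1),
\]
since the second factor is $1$ modulo $c+1$ and lies strictly between $(c^3+c+1)^2$ and $(c^3+c+2)^2$. Hence $n\ge5$.

Put $X=c^{2^{n-2}}A^2$ and $Y=X-a_{n-1}$, so that $4XY=c^N$. Then $(2X-a_{n-1})^2=a_n$, so $2X$ is an integer. Being a rational square, $X$ is itself an integer. Therefore $c$ is even, and $e\ge n+1$ by Lemma \ref{cheb}. As $X-Y=a_{n-1}\equiv1\pmod c$, the positive integers $X$ and $Y$ are coprime. It follows that $\{X,Y\}=\{v^N,u^N/4\}$, where $c=uv$ with $u,v$ positive and coprime and $u$ even.

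Induction with \eqref{rec} gives $a_k\equiv1\pmod{2^{e+k-2}}$. So $X-Y\equiv1$ and $u^N/4\equiv0$ modulo $2^{e+n-3}$. Since $N$ is odd and $X$ is a square, we obtain (i) if $X=v^N$ and (ii) if $Y=v^N$.

Finally, $0<\tau_k<2/c$ for all $k\ge2$, by induction, because $c>4$. Put $\rho=(\theta v/u)^{1/2}$, so that $\rho^{2N}=(X/Y)^{\pm1}$. Then
\[
\frac{N|\theta v-u|}{\sqrt{\theta c}}=N|\rho-\rho^{-1}|\le|\rho^N-\rho^{-N}|=\frac{X-Y}{\sqrt{XY}}=2\tau_{n-1}\sqrt c<\frac4{\sqrt c}.
\]
As $N\ge15$, this gives $|u-\theta v|<4\sqrt\theta/N<1/2$.
\end{proof}

\begin{proposition}\label{generic}
If $f^2$ is irreducible and $|c|\le10^9$, then every iterate of $f$ is irreducible.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{uv} applies. We have $1<\theta\le4^{1/15}=1.096824\ldots$ and $u\ge64$. From $|u-\theta v|<1/2$ we get $1<v<u$, and so $v<31623$ and $u<34700$.

In case (i), $v=w^2$ with $1<w\le177$ and $w\equiv\pm1\pmod{2^{e+n-4}}$. Since $e+n-4\ge2n-3$, this forces $n=5$ and $w\in\{127,129\}$. Then $\theta v$ is $17690.6\ldots$ or $18252.2\ldots$. Neither is within $1/2$ of a multiple of $64$, although $64\mid u$.

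In case (ii), $e$ is even and $u=2^ez^2$ with $z$ odd and positive. If $n\ge8$, then $e\ge10$ and $v+1\ge2^{15}$, which is too large. So $n\le7$. Dividing the inequality $|u/\theta-(v+1)|<3/2$ by $2^e\ge64$, we find that $z^2(1-1/\theta)$ is within $0.024$ of the integer $z^2-(v+1)/2^e$. If $n=5$, then $z\le23$, and to two decimal places $z^2(1-1/\theta)$ is one of
\begin{gather*}
0.09,\quad0.79,\quad2.21,\quad4.33,\quad7.15,\quad10.68,\\
14.92,\quad19.86,\quad25.51,\quad31.87,\quad38.93,\quad46.70 .
\end{gather*}
None of these is close enough to an integer. If $n$ is $6$ or $7$, then $e\ge8$, so $z\le11$ and $0<z^2(1-1/\theta)<6$. The nearby integer is now $1$ modulo $8$, so it equals $1$. But $1/(1-1/\theta)$ is $22.86\ldots$ for $n=6$ and $45.94\ldots$ for $n=7$, and no square is within $2.4\%$ of either number.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{extra}]
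Let $|c|\le10^9$. If $f$ is reducible, then $c=-m^2$ and $k_1=2$. By Section \ref{secneg}, the only irreducible factors $g$ of an iterate $f^n$, $n\ge1$, for which $g\circ f$ is reducible are
\begin{itemize}
\item the factor $x-1/m$ of $f$, when $m=s^2-1$;
\item the factor $x-s/m$ of $f^2$, when in addition $s\in\{3,5,56\}$;
\item the factor $f(x)+1/4$ of $f^2$, when $m=4$, as in \eqref{m4}.
\end{itemize}
This gives cases (1)--(4). If $f$ is irreducible and $f^2$ is not, then $c=4m^2(m^2-1)$, and cases (5) and (6) follow from \eqref{m2} and Proposition \ref{posprop}. For all other $c$ the polynomial $f^2$ is irreducible, and case (7) is Proposition \ref{generic}. This proves Theorem \ref{main}.

For Theorem \ref{extra}, note that Proposition \ref{negprop} requires no bound on $|c|$ when $m+1$ is not a square. Lemma \ref{uv} requires none either, and it shows that any exception to case (7) has $64\mid c$.
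\end{proof}

\end{document}
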